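# Linear Ga tetramers on zinc-blende GaN (001): Exact ground states and a criterion for their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ga-terminated zinc-blende GaN (001) within a class of two-dimensional electron-lattice Hamiltonians with continuous displacements, a surface band of finite width, and on-site repulsion. Under explicit conditions on a single Ga-Ga link we prove that the (1×4) array of linear tetramers has a lower energy than every other distortion, periodic or not. No Fermi-surface nesting is needed. At the mean-field level the ground state remains exactly (1×4) periodic under all sufficiently small short-range corrections, uniformly in the size of the surface. For harmonic bonds we obtain sharp values of the size mismatch at which tetramers give way to trimers and then to dimers. We also identify the lowest-energy doped states as arrays of domain walls of charge ±e/2.

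---

Cubic GaN is grown mainly along [001], and the structure of this polar surface controls how atoms are incorporated. Feuillet *et al.* found a fourfold reconstruction on the arsenic-free surface [1]. Neugebauer *et al.* explained it by density-functional calculations [2]. The ideal Ga-terminated surface has a three-quarter-filled band of Ga-Ga bonding states. It gains 1.1 eV per (1×4) cell by forming linear tetramers, with a gap of 1.2 eV. Tunneling experiments later confirmed the period and measured a gap of 1.14 eV, although some high-resolution features remain unexplained [3].

These calculations compare a finite list of structures. Electron counting [4] does not complete the argument: it is satisfied equally well by alternating trimers and pentamers, and by infinitely many other sequences. The rigorous theory of the Peierls instability does not complete it either. The global minimum is known at half filling [5], and at other fillings for special integrable chains whose distortion slides freely [6]. For the Holstein model there are periodic local minima at weak coupling [7] and a multitude of locally stable states at strong coupling [8]. Oligomers have been found numerically in nonintegrable chains [9].

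In this Letter we replace the comparison of selected structures by a proof of global minimality for a class of surface-band Hamiltonians. We then determine the mismatch at which the tetramer fails, and show that its periodicity survives small changes of the Hamiltonian. All results refer to zero temperature and a complete Ga layer. No first-principles calculations are reported.

We begin with the three effects that select the structure: (i) the electron count fixes the *mean* length of the bonded Ga chains, (ii) the strain in the back bonds makes their lengths *equal*, and (iii) the coupling between rows *aligns* them. To make these statements exact we use an operator bound of the type introduced for Hubbard models in Ref. [10]. The role of convexity in (ii) is familiar from one-dimensional lattice gases [11] and from breakable classical chains on an elastic background [12].

The Ga atoms occupy a periodic $L\times L'$ square lattice with spacing $a$ and $N=LL'$ sites. We write $x+1$ for the next site along a $[1\bar10]$ row and $x'$ for the neighbor in the next row. Atom $x$ is displaced along its row by $u_x$, so that link $x$ has length $d_x=a+u_{x+1}-u_x$. Each link carries one orbital, the bonding combination of the two dangling bonds that face each other. The neutral surface has 3/2 electrons per link. The Hamiltonian is

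$$
H=\sum_x\Big[W(u_x)+\tfrac J2(u_x-u_{x'})^2+\phi(d_x)-t(d_x)\hat n_x+U(d_x)\hat n_{x\uparrow}\hat n_{x\downarrow}\Big]+\sum_{x,y,\sigma}T_{xy}(u)\,c^\dagger_{x\sigma}c_{y\sigma}. \tag{1}
$$

The back-bond energy $W$ is even, with $W(0)=0$ and $W''\ge K>0$, and $J>0$. The hopping matrix $T$ is Hermitian with zero diagonal. It may have any range and may connect different rows. We require only the matrix inequality

$$
T(u)\le \mathrm{diag}\,[w(d_x)] \tag{2}
$$

for some function $w\ge0$. An example is $T_{x,x+1}=\frac12[w(d_x)w(d_{x+1})]^{1/2}$, which gives the ideal surface the band $-t+w\cos qa$. The functions $\phi$, $t$, and $w$ vanish for $d\ge d_c$, and we call such links broken. For a link holding $m=0,1,2$ electrons we define

$$
V_m(d)=\phi(d)-m\,t(d)-(2-m)\,w(d)+\delta_{m2}\,U(d).
$$

Thus $V_2$ is the potential of a filled Ga-Ga bond. The other two include the largest kinetic energy that holes on the link can gain.

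We first consider an isolated chain of $n$ atoms, an $n$-mer. Let $V$ be a potential with $V''>0$ and a minimum at $b<a$. It will represent the convex branch of $V_2$. Define

$$
\varepsilon_n=\min_u\Big[\sum_{i=1}^nW(u_i)+\sum_{i=1}^{n-1}V(a+u_{i+1}-u_i)\Big].
$$

The minimizer is unique by strict convexity, and therefore obeys $u_{n+1-i}=-u_i$. Two adjacent relaxed $n$-mers are separated by a long link of length $\ell_n=a+2u_1$.

**Lemma.** *For $n\ge2$ all bonds of the relaxed $n$-mer have lengths strictly between $b$ and $a$, and $\varepsilon_{n-1}+\varepsilon_{n+1}>2\varepsilon_n$.*

*Proof.* Let $f_i=V'(d_i)$ be the tensions, with $f_0=f_n=0$. Equilibrium means

$$
W'(u_i)=f_i-f_{i-1}. \tag{3}
$$

Suppose the smallest interior tension $f_i$ is not positive. Then Eq. (3) gives $u_i\le0\le u_{i+1}$. Hence $d_i\ge a$ and $f_i\ge V'(a)>0$, a contradiction. At the first index where $f_i$ is largest, Eq. (3) gives $u_i>0\ge u_{i+1}$, so $f_i<V'(a)$. This proves the first claim.

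Now join the left half of the relaxed $(n-1)$-mer to the right half of the relaxed $(n+1)$-mer. This produces a chain of $n$ atoms. For even $n$ the halves share a central atom at $u=0$, and the energy is exactly $(\varepsilon_{n-1}+\varepsilon_{n+1})/2$. For odd $n$ the joining bond has the mean length of the two central bonds, so by convexity the energy is at most this value.

If $\varepsilon_n$ were equal to this value, the joined chain would be the relaxed $n$-mer and hence mirror symmetric. The two parent chains would then have the same $u_1$. Equation (3) determines all later displacements and tensions from $u_1$. The $(n+1)$-mer would therefore have $f_{n-1}=0$, which we have excluded. ∎

In particular, the $n$ displacements in an $n$-mer are all different. We place the Fermi level at $-\lambda/2$ and introduce

$$
g_n=\frac{\varepsilon_n+(n-1)\lambda}{n},\qquad \lambda_n=(n+1)\varepsilon_n-n\varepsilon_{n+1}.
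$$

Here $g_n$ is the grand potential per atom of $n$-mers with filled bonds. Direct substitution gives

$$
g_{n+1}-g_n=\frac{\lambda-\lambda_n}{n(n+1)},\qquad \lambda_{n-1}-\lambda_n=n(\varepsilon_{n-1}+\varepsilon_{n+1}-2\varepsilon_n)>0. \tag{4}
$$

Every $n\ge2$ thus has a nonempty window $\lambda_n<\lambda<\lambda_{n-1}$ in which $g_p$ decreases up to $p=n$ and increases afterwards.

**Theorem 1.** *Let $n\ge2$ and $\lambda_n<\lambda<\lambda_{n-1}$. Assume:*

*(A) $V_m(d)+m\lambda/2\ge M(d)\equiv\min\{V(d)+\lambda,\,0\}$ for all $d$ and $m=0,1,2$.*

*(B) $V_2=V$ at the bond lengths of the relaxed $n$-mer, and $\ell_n\ge d_c$.*

*If $n$ divides $L$ and there are $2-2/n$ electrons per atom, the lowest energy of Eq. (1), over all displacements and all many-electron states, is $N\varepsilon_n/n$. It is reached for exactly $n$ geometries, the translates of the $(1\times n)$ array of aligned $n$-mers. At 3/2 electrons per atom these are the four (1×4) tetramer structures.*

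Condition (A) involves one link only. For $U=0$ it holds if $V_2\ge\min\{V,-\lambda\}$ and, at each length, either $t-w\ge\lambda/2$ or $\phi\ge2w$. In words, either the local band lies below the Fermi level or the emptied link is repulsive. The bandwidth need not be small compared with the gap or with the reconstruction energy.

*Proof.* By Eq. (2) the operator $\sum_{xy\sigma}[w(d_x)\delta_{xy}-T_{xy}]\,c_{y\sigma}c^\dagger_{x\sigma}$ is nonnegative. The hopping term is therefore at least $-\sum_xw(d_x)(2-\hat n_x)$. The resulting bound is diagonal in the occupation numbers, and (A) yields

$$
H+\tfrac\lambda2\sum_x\hat n_x\ \ge\ \mathcal E(u)\equiv\sum_x\Big[W(u_x)+M(d_x)+\tfrac J2(u_x-u_{x'})^2\Big]. \tag{5}
$$

Cut each row at all links with $V(d_x)+\lambda\ge0$. Apart from the $J$ term, a segment of $p$ atoms contributes at least $pg_p$, plus $K/2$ times its squared distance from the relaxed $p$-mer.

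An uncut row contributes at least $L[V(a)+\lambda]$ by Jensen's inequality. Since $\varepsilon_p\le(p-1)V(a)$, we have $V(a)+\lambda\ge\lim_pg_p\ge g_{n+1}$.

Put $\omega=\min\{g_{n-1},g_{n+1}\}-g_n>0$, and let $N'$ count the atoms that are not in segments of length $n$. Then

$$
\mathcal E(u)\ge Ng_n+\omega N'+\tfrac K2{\sum_x}'(u_x-u_x^*)^2+\tfrac J2\sum_x(u_x-u_{x'})^2 . \tag{6}
$$

The primed sum runs over the remaining atoms, and $u_x^*$ is the relaxed position of atom $x$ in its segment.

For the aligned $n$-mer array, fill the bonds and leave the long links empty. By (B) this state has the required electron number and the energy $N\varepsilon_n/n$, so it saturates both bounds. Conversely, saturation requires every row to consist of relaxed $n$-mers and neighboring rows to be identical. ∎

We note one consequence that does not use (B). The $n$-mer array always has $\mathcal E\le Ng_n$, because $M\le V+\lambda$ and $M\le0$. By Eq. (6) its cuts are then exactly its long links:

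$$
V+\lambda<0\ \text{ on the bonds},\qquad V(\ell_n)+\lambda\ge0. \tag{7}
$$

We now turn to the question why tetramers form on GaN but not on GaAs. Take $U=0$, $W=Ku^2/2$, and $V=k(d-b)^2/2-D$. Let $V_2=V$ up to $d_c=b+(2D/k)^{1/2}$ and $V_2=0$ beyond. Allow any hopping with $t-w\ge-V_2/2$. Then $V_0\ge0$ and $V_1=(V_0+V_2)/2$, so (A) holds for every $\lambda\ge0$.

Let $\delta=a-b$ be the mismatch. By Eq. (3) the contractions $e_i=u_i-u_{i+1}$ obey $Ke_i=k(e_{i-1}-2e_i+e_{i+1})$, with $e_0=e_n=\delta$. The solution is

$$
e_i=\delta\,\frac{\cosh[(i-n/2)\theta]}{\cosh(n\theta/2)},\qquad \cosh\theta=1+\frac{K}{2k}.
$$

The elastic energy at the minimum is $\frac12k\delta\sum_i(\delta-e_i)$. With $\tau_n=\tanh(n\theta/2)/\tanh(\theta/2)$ we obtain

$$
\varepsilon_n=-(n-1)D+\tfrac12k\delta^2(n-\tau_n),\qquad \ell_n=b+\delta\tau_n,\qquad \lambda_n=D-\tfrac12k\delta^2\xi_n,
$$

where $\xi_n=(n+1)\tau_n-n\tau_{n+1}$.

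**Corollary.** *Let $\xi=2D/k\delta^2$ and let 12 divide $L$. At 3/2 electrons per atom the ground-state geometry of this family is unique up to translation. It consists of*

- *tetramers for $\xi_3<\xi\le\tau_4^2$,*
- *trimers for $\xi_2<\xi<\xi_3$,*
- *dimers for $\xi_1<\xi<\xi_2$.*

*Proof.* In the first case $\lambda_3>0$, so we can choose a positive $\lambda$ in $(\lambda_4,\lambda_3)$. By Eq. (7) the bonds are shorter than $d_c$. The inequality $\xi\le\tau_4^2$ is equivalent to $\ell_4\ge d_c$. Hence Theorem 1 applies.

In the other two cases $\lambda=0$ lies in the window of $n=3$ or $n=2$, and Eq. (7) implies (B). Equations (5) and (6) then show that the $n$-mer array is the only minimizing geometry over all electron numbers. Its broken links are decoupled levels at zero energy, which accept the remaining electrons at no cost. ∎

The boundary $\xi_3$ is therefore sharp. Beyond it the surface violates electron counting in order to relieve strain.

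For illustration we choose $k=2K=2$ eV/Å$^2$, $b=2.45$ Å, and $D=1.4$ eV. Then $\tau_n=3(2^n-1)/(2^n+1)$, and $\xi_1,\dots,\xi_4$ equal $1/5$, $11/15$, $71/51$, and $367/187$. Tetramers form for $2.90<a<3.45$ Å and trimers for $3.46<a<3.83$ Å, followed by dimers. The same constants thus give tetramers at the GaN spacing of 3.17 Å and dimers at the GaAs spacing of 4.00 Å, as found in Ref. [2].

The hypotheses are also compatible with the energies of Ref. [2]. Use the nearest-neighbor hopping given after Eq. (2), with $w=1$ eV for $d\le a$. Take $t=1.9$ eV on the tetramer bonds and $t(a)=1.46$ eV. Both values satisfy $t-w\ge-V_2/2$. The gap is then $t-w/\sqrt2=1.19$ eV. The ideal metallic surface lies higher by

$$
4V(a)+2t(a)-\frac{4\sqrt2}{\pi}\,w-\varepsilon_4=1.09\ \text{eV}
$$

per (1×4) cell. The two values of $t$ were chosen to give this agreement, so it shows consistency and is not a prediction.

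Theorem 1 uses an idealized Hamiltonian, in which the bond energies are pairwise and a broken link is completely decoupled. We next show that the periodicity does not depend on these idealizations.

Set $U=0$ and describe the electrons by their density matrix per spin, $0\le\gamma\le1$. The energy is

$$
E_0(u,\gamma)=\sum_x\Big[W(u_x)+\tfrac J2(u_x-u_{x'})^2+\phi(d_x)\Big]+2\,\mathrm{Tr}\,h(u)\gamma,\qquad h=T-\mathrm{diag}\,[t(d_x)].
$$

Let $F$ be the sum of all lattice translates of an arbitrary real $C^3$ function of finitely many $u_y$ and $\gamma_{yz}$. This includes hopping across broken links, many-atom forces, and short-range Hartree, exchange, and correlation terms.

**Theorem 2.** *Assume the hypotheses of Theorem 1 for $n=4$, with $\lambda>0$, $\ell_4>d_c$, and $t-w>\lambda/2$ on the tetramer bonds. Let $W,\phi,t,T$ be $C^3$ and let $w$ be continuous. Let $T$ be translation covariant and of finite range, both as a matrix and in its dependence on $u$. Fix $R$ larger than the tetramer displacements.*

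*There is an $\eta_0>0$, independent of the size of the surface, with the following property. For $|\eta|<\eta_0$ the functional $E_0+\eta F$ has exactly four minimizers subject to $|u_x|\le R$ and $\mathrm{Tr}\,\gamma=3N/4$. They are (1×4) periodic translates of one another, and they differ from the tetramer states by $O(\eta)$ per site.*

The numerical example meets these conditions once $V_2$ is rounded near $d_c$, which (A) permits for $\lambda>0$, and $t$ and $\sqrt w$ are chosen smooth. The proof removes the perturbation by a quasi-local unitary transformation, an idea used for quantum lattice systems in Ref. [13]. Below, $c$ and $C$ are positive constants independent of $\eta$ and of the size.

*Proof.* Write $z=(u,\gamma)$ and $\Omega_\eta=E_0+\eta F+\lambda\,\mathrm{Tr}\,\gamma$. We minimize $\Omega_\eta$ without fixing the trace. The minimizers will turn out to have the required trace.

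Let $(u^j,P^j)$, $j=0,\dots,3$, be the four tetramer states, where $P^j$ is the diagonal projector on the bonds. A *labeling* $s$ assigns one of the four phases to every site. It defines a patched state $z_s=(u^s,P)$, with $u^s_x=u_x^{s(x)}$ and $P_{xx}=P_{xx}^{s(x)}$. Put $Q=1-P$. Let $Z(s)$ count the neighboring pairs with different labels, and define

$$
\Delta(z,s)=Z(s)+\sum_x(u_x-u^s_x)^2+\sum_x|\gamma_{xx}-P_{xx}|.
$$

Since $\gamma^2\le\gamma$, the last sum bounds $\mathrm{Tr}(\gamma-P)^2$. It also equals the trace norm of $Q\gamma Q-P(1-\gamma)P$, the block-diagonal part of $\gamma-P$.

Choose a small $\rho>0$, with $4\rho$ less than the smallest difference between the four tetramer displacements. We say that $s$ *fits* $u$ if $|u_x-u^j_x|\le\rho$ implies $s(x)=j$.

*Step 1: every defect costs energy.* We claim that, if $|u_x|\le R+1$ and $s$ fits $u$, then

$$
\Omega_0(z)\ge Ng_4+c\,\Delta(z,s). \tag{8}
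$$

The argument leading to Eq. (5) gives $\Omega_0\ge\mathcal E(u)+\sum_x\chi_x$, where

$$
\chi_x=\gamma_{xx}\,(V_2+\lambda-M)+(1-\gamma_{xx})(V_0-M).
$$

Both brackets are evaluated at $d_x$ and are nonnegative.

Call an atom regular if it lies in a four-atom segment and within $\rho$ of its relaxed position there. Its label is then the phase of that segment. By Eq. (6), each irregular atom costs at least $\min\{\omega,K\rho^2/2\}$. It enters only a bounded number of bounded terms of $\Delta$, so these terms are controlled.

It remains to control the terms that involve only regular atoms. Their squared displacements appear in Eq. (6). Regular neighbors in one row have equal labels. Regular neighbors in adjacent rows with different labels cost at least $2J\rho^2$. Finally, $V_0-M=2(t-w)-\lambda>0$ on the tetramer bonds, and $V_2+\lambda-M=\lambda>0$ on the long links. By continuity, $\chi_x\ge c|\gamma_{xx}-P_{xx}|$ on every link between regular atoms. This proves Eq. (8).

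*Step 2: the perturbed periodic states.* Take $s\equiv0$ and consider

$$
\Psi(u,\gamma)=(u+v,\ e^S\gamma e^{-S}),\qquad S=X-X^\dagger,\qquad X=QXP,
$$

with $v$ and $X$ both (1×4) periodic. We require two conditions at $z_s$:

$$
\partial_u(\Omega_\eta\circ\Psi)=0,\qquad Q\,[\partial_\gamma(\Omega_\eta\circ\Psi)]\,P=0. \tag{9}
$$

Matrices are measured in the norm $\|S\|_\alpha=\max_x\sum_ye^{\alpha|x-y|}(|S_{xy}|+|S_{yx}|)$. This norm is submultiplicative and bounds the operator norm.

For $u$ near $u^0$ the long links have $t=w=0$. Equation (2) then forces the corresponding rows of $T$ to vanish, so $Qh=0$. By (A), (B), and Eq. (7), $V_2-V$ has a local minimum equal to zero at each bond length. Consequently $v=X=0$ solves Eq. (9) at $\eta=0$, and the linearized equations decouple.

The first linearized equation applies to $v$ the Hessian of $\Omega_0(u,P)$, which is at least $K$. The second is the map $X\mapsto-2X\,PhP$. On the range of $P$, Eq. (2) gives $-PhP>\lambda/2$. This matrix is bounded and has finite range, so its Neumann series shows that its inverse decays exponentially, uniformly in the size.

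For small $\alpha$ the implicit function theorem therefore yields a solution with $\max|v_x|+\|S\|_\alpha\le C|\eta|$. Translating it gives $v^j,S^j$ for all four phases.

*Step 3: comparison with an arbitrary state.* Given $z$, label each site by a phase $j$ whose $u^j_x$ is closest to $u_x$. Set $v_x=v_x^{s(x)}$. Set $S_{xy}=S_{xy}^{s(x)}$ if $s(x)=s(y)$, and $S_{xy}=0$ otherwise. Then $S$ is anti-Hermitian, and the corresponding map $\Psi_s$ is invertible and preserves $0\le\gamma\le1$.

Let $\tilde z=\Psi_s^{-1}z$. For small $\eta$ we have $|v_x|\le\rho$, so $s$ fits $\tilde u$ and Eq. (8) applies to $\tilde z$. We expand

$$
\Gamma=\Omega_\eta\circ\Psi_s-\Omega_0
$$

about $z_s$, using the norm $(\sum_xu_x^2+\mathrm{Tr}\,\gamma^2)^{1/2}$.

The affine map $\Psi_s$ moves each coordinate by $O(\eta)$, and its linear part is $1+O(\eta)$. The Hessian of $\Omega_\eta$ has finite range and Lipschitz entries. Hence the Hessian of $\Gamma$ has norm $O(\eta)$, and the second-order remainder is at most $C|\eta|\Delta(\tilde z,s)$.

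At $z_s$, consider three local quantities: the contribution $\Gamma_x$ of site $x$ to $\Gamma$, the force $\partial\Gamma/\partial u_x$, and row $x$ of $Y=\partial_\gamma\Gamma$ in the $\ell^1$ norm. All three are $O(\eta)$, and $\|Y\|_\alpha\le C|\eta|$.

Let $r_x$ be the distance from $x$ to the nearest site with a different label. In the power series for $e^{\pm S}$, a path starting near $x$ can detect a change of label only after traveling a distance of order $r_x$. The weighted norm makes such paths exponentially small. Thus, for some $\beta>0$, each of the three quantities differs from its value in the pure phase $s(x)$ by at most

$$
C\min\{|\eta|,\,e^{-2\beta r_x}\}\le C|\eta|^{1/2}e^{-\beta r_x}.
$$

The same bound holds for row $x$ of $QYP$. Moreover, $\sum_xe^{-\beta r_x}\le CZ(s)$, because a pair with different labels lies within distance $r_x$ of $x$.

In a pure phase the force and $QYP$ vanish, by Eq. (9) and its counterpart at $\eta=0$. The values $\Gamma_x$ are then periodic, with a mean $g'$ that is the same for all four phases. Summing them over a run of equal labels in a row gives $g'$ per site, up to $O(\eta)$ for each end of the run. It follows that

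$$
|\Gamma(z_s)-Ng'|\le C|\eta|^{1/2}Z,\qquad \sum_x\Big|\frac{\partial\Gamma}{\partial u_x}\Big|^2+\sum_{x,y}|(QYP)_{xy}|^2\le C|\eta|Z.
$$

By the Cauchy-Schwarz inequality, the terms linear in $\tilde u-u^s$ and in the off-diagonal blocks of $\tilde\gamma-P$ are at most $C|\eta|^{1/2}\Delta$. The block-diagonal term is at most $\|Y\|$ times the trace norm noted above, hence at most $C|\eta|\Delta$. Adding Eq. (8), we find

$$
\Omega_\eta(z)\ge N(g_4+g')+\big(c-C|\eta|^{1/2}\big)\,\Delta(\tilde z,s).
$$

For small $\eta$ the bracket is positive. The value $N(g_4+g')$ is then reached exactly when $\Delta=0$, that is, by the four states of Step 2. They lie within the bound $R$ and have $\mathrm{Tr}\,\gamma=3N/4$. ∎

Our results have a further consequence for doped material. At $\lambda=\lambda_4$, Eq. (4) gives $g_4=g_5$, with all other $g_p$ larger. Suppose (A) holds there and (B) holds for $n=4$ and $5$. The proof of Theorem 1 then shows that every aligned sequence of tetramers and pentamers with filled bonds is a ground state at its own electron number. It also shows that no other type of geometry is. The same holds at $\lambda_3$ with trimers in place of pentamers.

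A pentamer holds 8 electrons instead of 7.5, and a trimer holds 4 instead of 4.5. Each shifts the reconstruction by one site. They are therefore domain walls with charge $\mp e/2$ per row, of the kind described by Su and Schrieffer for trimerized chains [14]. In equilibrium the commensurate phase survives only in a Fermi-level window of width

$$
\tfrac12(\lambda_3-\lambda_4)=2(\varepsilon_3+\varepsilon_5-2\varepsilon_4).
$$

This width is set by strain. In our example it is 0.15 eV, far below the 1.2 eV band gap. We therefore expect charge transferred from doped GaN to enter as domain walls and to shift the quarter-order diffraction spots, provided the atoms can relax.

Finally, we state what has not been shown. Conditions (A) and (B) have not been derived from first principles for GaN, and we give no numerical value for $\eta_0$. Long-range electrostatic and elastic fields, vacancies, adatoms, and the As-covered surface of Ref. [2] lie outside the model. Within the model, the conclusion that tetramers are the best of the structures tested is strengthened to a proof that they are the best of all distortions. The conditions involve only one link and the energies of chains of three to five atoms, so they can be examined for AlN and InN as well as for GaN.

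---

[1] G. Feuillet *et al.*, Appl. Phys. Lett. **70**, 1025 (1997).

[2] J. Neugebauer, T. Zywietz, M. Scheffler, J. E. Northrup, and C. G. Van de Walle, Phys. Rev. Lett. **80**, 3097 (1998).

[3] H. A. Al-Brithen *et al.*, Phys. Rev. Lett. **95**, 146102 (2005).

[4] M. D. Pashley, Phys. Rev. B **40**, 10481 (1989).

[5] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987); E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[6] S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982).

[7] G. Benfatto, G. Gentile, and V. Mastropietro, arXiv:cond-mat/9803036.

[8] S. Aubry, G. Abramovici, and J.-L. Raimbault, J. Stat. Phys. **67**, 675 (1992).

[9] O. Cépas and P. Quémerais, SciPost Phys. **14**, 051 (2023).

[10] R. Strack and D. Vollhardt, Phys. Rev. Lett. **70**, 2637 (1993); J. de Boer and A. Schadschneider, arXiv:cond-mat/9503122.

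[11] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978); S. Aubry, J. Phys. C **16**, 2497 (1983).

[12] A. Braides, A. Causin, M. Solci, and L. Truskinovsky, Arch. Ration. Mech. Anal. **247** (2023), arXiv:2210.06147.

[13] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[14] W. P. Su and J. R. Schrieffer, Phys. Rev. Lett. **46**, 738 (1981).
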